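\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\e}{\varepsilon}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\ec}{\mathrm{ec}}
\newcommand{\cov}{\mathrm{cov}}

\title{On minimum weight $k$-connected subgraphs of a randomly weighted complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $K_n$ independent uniform $[0,1]$ weights. For every fixed $k\ge2$ we show that the minimum weight of a $k$-connected, or $k$-edge-connected, spanning subgraph converges in probability to an explicit constant $\gamma_k$. For example, $\gamma_2\approx1.9684$. For $k\geq3$ we show that with high probability the lightest subgraph of minimum degree at least $k$ is already $k$-connected. These NP-hard problems can therefore be solved exactly in polynomial time on almost all instances. For strong $k$-connectivity of digraphs the limit is $2\gamma_k$, for every $k\ge1$.
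\end{abstract}

\section{Introduction}
A basic question about a network optimization problem is how its optimum behaves when the costs are independent random variables. The limiting value is known for (i) the minimum spanning tree, where it is $\zeta(3)$, Frieze \cite{F85}; (ii) the assignment problem, where it is $\zeta(2)$, Aldous \cite{A92,A01}; (iii) the travelling salesperson problem, where it is $2.0415\ldots$, Frieze \cite{F04} and W\"astlund \cite{W10}; and (iv) the minimum edge cover, Hessler and W\"astlund \cite{HW}, W\"astlund \cite{W09}, and Khandwawala and Sundaresan \cite{KS}.

We consider the cheapest network that survives any $k-1$ failures, of vertices or of edges. For $k=1$ this is the minimum spanning tree. For $k\ge2$ both versions are NP-hard, and the edge version is APX-hard, see Pritchard \cite{P}. With random weights we know of no $k\geq2$ for which the optimum had been shown to converge. When $k=2$, the two lightest edges at each vertex give the lower bound $3/2$ and the optimal tour gives the upper bound $2.0415\ldots$. The closest structural result is due to Cooper and Frieze \cite{CF}. They showed that for $k\ge3$ the union of the $k$ lightest edges at every vertex is $k$-connected with high probability. That graph is not optimal.

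Let the edges of $K_n$ have independent uniform $[0,1]$ weights $X_e$. A \emph{$k$-cover} is a spanning subgraph with minimum degree at least $k$. Let $\vc_k$, $\ec_k$ and $\cov_k$ be the minimum weights of a $k$-connected spanning subgraph, a $k$-edge-connected spanning subgraph and a $k$-cover, respectively. Then
\begin{equation}\label{sandwich}
\cov_k\le\ec_k\le\vc_k .
\end{equation}
Let $a=a(k)$ be the unique positive solution of the first equation below, and define $\gamma_k$ by the second:
\begin{equation}\label{gamma}
a=\sum_{j=0}^{k-1}(k-j)\frac{a^je^{-a}}{j!},\qquad
\gamma_k=\frac{a^2}{2}+\sum_{j=0}^{k-1}\binom{k-j+1}{2}\frac{a^je^{-a}}{j!}.
\end{equation}
Numerically, $\gamma_2\approx1.9684$, $\gamma_3\approx3.7167$ and $\gamma_4\approx5.9683$. Throughout, $k$ is fixed and w.h.p.\ means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}\label{th1}
For every $k\ge2$, both $\vc_k$ and $\ec_k$ converge in probability to $\gamma_k$.
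\end{theorem}

\begin{theorem}\label{th2}
If $k\ge3$ then w.h.p.\ the minimum weight $k$-cover is $k$-connected, and so $\cov_k=\ec_k=\vc_k$. If $k=2$ then it is disconnected with probability bounded away from zero.
\end{theorem}

A minimum weight $k$-cover can be found in polynomial time by matching algorithms \cite[Chapter 34]{S}, and its connectivity can be tested in polynomial time. So for $k\geq3$ there is a polynomial time algorithm that w.h.p.\ finds the optimal $k$-connected subgraph and certifies its optimality.

\begin{theorem}\label{th3}
Give the arcs of the complete digraph on $n$ vertices independent uniform $[0,1]$ weights. For every $k\ge1$, the minimum weight of a strongly $k$-connected spanning subdigraph converges in probability to $2\gamma_k$. The same holds for strong $k$-arc-connectivity.
\end{theorem}

In particular, the cheapest strongly connected spanning subdigraph has limiting weight $2\gamma_1\approx1.4559$. This is the bipartite edge cover constant of \cite{HW}.

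The weight of the optimal cover is computed by the objective method \cite{AS}, extending the case $k=1$ in \cite{W09,KS}. Local information of this kind cannot by itself rule out a small cut with two large sides. For that we use an exact symmetry of the optimum, Lemma \ref{resample}: the edges that lead to vertices of degree at least $k+2$ can be rewired at random without changing its distribution.

\section{The minimum $k$-cover}\label{cover}
We treat graphs and digraphs together. In the undirected case let $\cK=K_n$. In the directed case let $\cK$ be $K_{n,n}$ with a perfect matching removed, where the edge $u^+v^-$ represents the arc $(u,v)$. A $k$-cover of this graph is a digraph with all in-degrees and out-degrees at least $k$. In both cases $\cK$ is vertex-transitive and $(n-1)$-regular. It has $N=n$ or $N=2n$ vertices.

Let $H$ be the minimum weight $k$-cover of $\cK$, which is almost surely unique. Put $\xi_e=nX_e$, and let $R_v$ be the $(k+1)$st smallest value of $\xi_e$ over the edges at $v$. Define
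$$G_\Lambda=\{e:\xi_e\le\Lambda\},\qquad G^*=\{uv:\xi_{uv}\le R_u+R_v\}.$$
The letters $c,C$ denote positive constants that depend only on $k$.

We have $H\subseteq G^*$. Indeed, suppose that $uv\in H\setminus G^*$, and delete it. If $u$ now has degree $k-1$, then one of its $k$ lightest edges is unused and we add it. We do the same at $v$. The result is a lighter $k$-cover.

A binomial tail bound gives $\Pr(R_v>x)\le Ce^{-cx}$. This remains true if $R_v$ is computed without one given edge, which can only increase it. Conditioning on $\xi_{uv}$ and summing over the edges, we obtain
\begin{equation}\label{tail}
\E\sum_{e\in G^*\setminus G_\Lambda}(1+\xi_e)\le Cne^{-c\Lambda}\qquad(\Lambda\ge0).
\end{equation}
So $G^*\subseteq G_{C\log n}$ w.h.p. First moment bounds in this binomial random graph show that, for each fixed $\ell$, w.h.p.
\begin{itemize}
\item[(P1)] $G^*$ has maximum degree at most $\Delta=\log^2n$;
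\item[(P2)] $G^*$ has $n^{o(1)}$ cycles of length at most $\ell$;
\item[(P3)] no set of at most $\ell$ vertices spans more edges of $G^*$ than it has vertices.
\end{itemize}
In the directed case these also hold for the multigraph on $[n]$ formed by the arcs of $G^*$.

\begin{lemma}\label{small}
Let $k\ge3$ in the undirected case and $k\ge2$ in the directed case. For every $\delta>0$ there is $\e>0$ such that the following holds with probability at least $1-\delta-o(1)$. For every $S\subseteq[n]$ with $|S|\le k-1$, every component of $H-S$ has more than $\e n/2$ vertices. In the directed case, ``component'' means a source or sink strong component.
\end{lemma}
\begin{proof}
We first show that, with the stated probability,
\begin{equation}\label{sparse}
\text{every set of $s\le\e n$ vertices of $[n]$ spans fewer than $1.4s$ edges of $G^*$.}
\end{equation}
Let $c$ be as in \eqref{tail} and put $\Lambda_s=\lceil(4/c)\log(n/s)\rceil$. By Markov's inequality, $|G^*\setminus G_\Lambda|\le ne^{-c\Lambda/2}$ except with probability $Ce^{-c\Lambda/2}$. For small $\e$, these error probabilities sum to at most $\delta$ over the integers $\Lambda\ge(4/c)\log(1/\e)$. Outside this exceptional event, $|G^*\setminus G_{\Lambda_s}|\le s^2/n\le s/10$ for all $s\le\e n$. A set violating \eqref{sparse} then spans at least $1.3s$ edges of $G_{\Lambda_s}$. For small $\e$ the probability that such a set exists is at most
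$$\sum_{s\le\e n}\left(\frac{en}{s}\right)^s\left(\frac{es\Lambda_s}{n}\right)^{1.3s}\le\sum_{s\le\e n}\left(\frac sn\right)^{s/5}=o(1).$$

Now let $A$ be a component of $H-S$ in the undirected case, and put $b=|A|$. Since $|S|<k$ we have $b\ge2$. Suppose that $A$ has $j\le k-1$ neighbours in $S$ and meets $m$ edges of $H$. These edges lie in a set of $s=b+j$ vertices, and $2m\ge kb+j$. Thus $2(m-s)\ge(k-2)b-j$. This is positive unless $k=3$ and $b=j=2$, in which case $m\ge5$ and $s=4$. So $m>s$ in all cases, and (P3) gives $b\ge14k$. But then $m\ge1.5b\ge1.4s$, and \eqref{sparse} gives $b>\e n/2$.

In the directed case let $A$ be a sink component. Again $b\ge2$. The $m\ge kb$ arcs with tails in $A$ lie in a set of $s\le b+k-1$ vertices. Hence $m>s$ and $m\ge2b$, and we conclude as before. Source components are symmetric.
\end{proof}

We need two further facts about $H$. Their proofs are given in Section \ref{local}.

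\begin{lemma}\label{weight}
For every $k\ge1$, the weight of $H$ converges in probability to $\gamma_k$ in the undirected case, and to $2\gamma_k$ in the directed case.
\end{lemma}

In the undirected case let
$$Z=\{v:d_H(v)\ge k+2\}.$$

\begin{lemma}\label{near}
Let $k\ge2$. For every $\delta>0$ there is $r$ such that w.h.p.\ all but $\delta n$ vertices are within distance $r$ of $Z$ in $H$.
\end{lemma}

\section{Proof of Theorem \ref{th2}.}
\subsection{Rewiring the optimum.}
Put $U=[n]\setminus Z$. No edge of $H$ has both ends in $Z$, because such an edge could be deleted. Let $\mathcal D$ consist of the set $Z$, the graph $H-Z$, and the degrees of all vertices in $H$.

\begin{lemma}\label{resample}
Conditional on $\mathcal D$, the edges of $H$ between $U$ and $Z$ form a uniformly random simple bipartite graph with the degrees prescribed by $\mathcal D$.
\end{lemma}
\begin{proof}
Fix a value of $\mathcal D$, and let $H_1$ be a graph consistent with it. Call a subgraph of $K_n$ a \emph{$U$-cover} if every vertex of $U$ has degree at least $k$ in it. We claim that
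\begin{equation}\label{relax}
\text{$H_1$ is a minimum $k$-cover if and only if it is a minimum $U$-cover.}
\end{equation}
Every $k$-cover is a $U$-cover, which gives one direction. For the other, suppose that $H'$ is a lighter $U$-cover. At each vertex, pair as many edges of $H_1\setminus H'$ as possible with edges of $H'\setminus H_1$. This decomposes the symmetric difference into alternating trails, some open and some closed. A vertex $v$ occurs exactly $|d_{H_1}(v)-d_{H'}(v)|$ times as an end of an open trail. Each such end edge belongs to the graph in which $v$ has the larger degree.

Switching $H_1$ along one trail therefore changes the degree of $v$ by at most two, and leaves it between $d_{H_1}(v)$ and $d_{H'}(v)$. The new degree is at least $k$ for $v\in U$ by the second property, and for $v\in Z$ by the first. Since $H'$ is lighter than $H_1$, some trail reduces the weight. This proves \eqref{relax}.

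Now let $H_2$ be another graph consistent with $\mathcal D$. For each $u\in U$ choose a permutation $\pi_u$ of $Z$ that takes the $H_1$-neighbours of $u$ in $Z$ to its $H_2$-neighbours in $Z$. Define a permutation $\pi$ of $E(K_n)$ that sends $uz$ to $u\pi_u(z)$, for $u\in U$ and $z\in Z$, and fixes all other edges. Then $\pi(H_1)=H_2$, and $\pi$ permutes the $U$-covers. It also preserves the joint distribution of the weights. So $H_1$ and $H_2$ are equally likely to be the minimum $U$-cover. By \eqref{relax} they are equally likely to be $H$.
\end{proof}

\subsection{Large cuts: $k\ge3$.}
Fix $\delta>0$ and take $\e$ from Lemma \ref{small}. Assume (P1), the conclusion of Lemma \ref{small}, and the conclusion of Lemma \ref{near} with $\e/4$ in place of $\delta$. Together these fail with probability at most $\delta+o(1)$.

A \emph{split} is a partition $(A,S,B)$ of $[n]$ such that $|S|\le k-1$, no edge of $H$ joins $A$ to $B$, and $|A\cap Z|,|B\cap Z|\ge\sqrt n$.

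Suppose that $H$ is not $k$-connected, so that some $S$ with $|S|\le k-1$ separates nonempty sets $A$ and $B$. Then $|A|>\e n/2$, and at least $\e n/4$ vertices of $A$ are within distance $r$ of $Z$. At most $k\Delta^{r+1}$ of these are within distance $r$ of $S$. The others are within distance $r$ of $A\cap Z$. Hence
$$|A\cap Z|\ge\frac{\e n/4-k\Delta^{r+1}}{\Delta^{r+1}}\ge\sqrt n .$$
The same holds for $B$, and so $H$ has a split.

Call $\mathcal D$ \emph{typical} if all degrees are at most $\Delta$ and at most $2/\e$ components of $H-Z$ send exactly one edge to $Z$. This property depends only on $\mathcal D$. It follows from our assumptions, since a component whose only edge to $Z$ ends at $z$ is a component of $H-z$. As $\delta$ is arbitrary, it suffices to prove that, uniformly over typical $\mathcal D$,
\begin{equation}\label{goal}
\Pr(H\text{ has a split}\mid\mathcal D)=o(1).
\end{equation}

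We use the configuration model of Bollob\'as \cite{B}. Let $M\le(k+1)n$ be the number of edges between $U$ and $Z$. We may assume that $M\ge\sqrt n$, as otherwise there is no split. Call the $M$ ends of these edges in $U$ \emph{balls}, and their $M$ ends in $Z$ \emph{slots}. Let $\phi$ be a uniformly random bijection from balls to slots. By Lemma \ref{resample}, conditioning $\phi$ to produce no multiple edges gives the distribution of $H$.

\medskip\noindent\textbf{The probability of being simple.}
Define the \emph{excess} of $\phi$ to be $M$ minus the number of distinct pairs $(u,z)$ that it joins. A vertex of $U$ has at most $k+1$ balls, and a vertex of $Z$ has at most $\Delta$ slots. So the expected number of pairs of parallel edges is at most $k\Delta$, and at least half of all bijections have excess at most $2k\Delta$.

Suppose that $uz$ is a repeated edge. All but at most $2(k+1)\Delta<M$ edges $u'z'$ are such that neither $uz'$ nor $u'z$ is present. Exchanging the slots of $uz$ and such an edge reduces the excess. Thus half of all bijections lie within $2k\Delta$ transpositions of a simple one, and
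\begin{equation}\label{simple}
\Pr(\phi\text{ is simple})\ge\tfrac12M^{-4k\Delta}=e^{-O(\log^3n)}.
\end{equation}

\medskip\noindent\textbf{Counting splits.}
Let $h(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. Consider disjoint subsets of an $M$-set, with sizes $w_i\ge w$. For any $x>0$, the number of their unions that have size $j$ is at most
$$x^{-j}\prod_i(1+x^{w_i})\le x^{-j}(1+x^w)^{M/w}.$$
Taking $x^w=j/(M-j)$, we see that this number is at most
\begin{equation}\label{unions}
\exp\{Mh(j/M)/w\}.
\end{equation}

Fix $S$, in one of at most $n^k$ ways. Given a split $(A,S,B)$, let $J$ be the set of balls at $A\setminus Z$ and let $J'$ be the set of slots at $A\cap Z$. Put $j=|J|$. At most $k\Delta$ edges meet $S$, so $\phi(J)$ and $J'$ differ in at most $k\Delta$ elements. It follows that $\min\{j,M-j\}\ge\sqrt n$. Write
$$L_j=Mh(j/M)\ge\min\{j,M-j\}\ge\sqrt n .$$
Changing $j$ by $O(\Delta)$ changes $L_j$ by $O(\log^3n)$.

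The set $J$ is a union of the ball sets of components of $H-Z-S$. At most $2/\e+k\Delta$ of these components have exactly one ball. So by \eqref{unions} with $w=2$, there are at most $\exp\{L_j/2+O(\log^3n)\}$ choices for $J$.

The set $J'$ is a union of the slot sets of vertices of $Z$, each of size at least $k+2\ge5$. So there are at most $\exp\{L_j/5+O(\log^3n)\}$ choices for $J'$. The same bound holds for the number of choices for $\phi(J)$.

A given $j$-set is mapped onto a given $j$-set with probability $\binom Mj^{-1}\le(M+1)e^{-L_j}$. Summing over $S$ and $j$, and dividing by the probability in \eqref{simple}, we get
$$\Pr(H\text{ has a split}\mid\mathcal D)\le\exp\{-0.3\sqrt n+O(\log^3n)\}.$$
This proves \eqref{goal}, and with it the first part of Theorem \ref{th2}.

\subsection{Isolated triangles: $k=2$.}
For a triple $T$ and a vertex $w\notin T$, let $\rho_w$ be the second smallest value of $\xi_{ww'}$ over $w'\notin T$. Call $T$ \emph{remote} if its three edges lie in $G_1$ and $\xi_{xw}>1+\rho_w$ for all $x\in T$ and $w\notin T$.

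No edge $xw$ of $H$ leaves a remote triple. Otherwise we could delete it and, where necessary, repair the degree of $x$ at cost at most $1$ and the degree of $w$ at cost at most $\rho_w$.

With probability bounded away from zero we have $\sum_w\rho_w=O(n)$ and $\max_w\rho_w=O(\log n)$. The $\rho_w$ are independent of the edges meeting $T$. Hence $T$ is remote with probability $\Omega(n^{-3})$, and the number of remote triples has mean $\Omega(1)$. This number is at most the number of triangles in $G_1$, so its second moment is $O(1)$. By the Cauchy--Schwarz inequality, it is positive with probability bounded away from zero. \qed

\section{Proof of Theorem \ref{th1}.}\label{patch}
For $k\ge3$ the theorem follows from Theorem \ref{th2} and Lemma \ref{weight}. Let $k=2$. The lower bound follows from \eqref{sandwich} and Lemma \ref{weight}. For the upper bound we patch the optimal cover, in the spirit of Karp \cite{K} and Frieze \cite{F04}. The number of defects is bounded by treating short and long cycles separately, as Frieze and Johansson \cite{FJ} do when passing from orientations to forests.

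Fix a small $\eta>0$ and let $X^1,X^2,X^3$ be independent copies of the weights. Since $(1-(1-2\eta)x)(1-\eta x)^2\ge1-x$ for $0\le x\le1$, we can couple them with $X$ so that
\begin{equation}\label{couple}
X_e\le\min\left\{\frac{X^1_e}{1-2\eta},\frac{X_e^2}{\eta},\frac{X_e^3}{\eta}\right\}.
\end{equation}
Let $H$ now be the minimum $2$-cover for $X^1$. We will make it $2$-connected by adding edges, each charged its $X^2$-weight or its $X^3$-weight, at a total charge that is $o(1)$ w.h.p. Then w.h.p.\ $\vc_2\le\gamma_2/(1-2\eta)+o(1)$, and we finish by letting $\eta\to0$.

An \emph{end-block} of $H$ is a block containing at most one cut vertex. Since $H$ has minimum degree at least two, every end-block is $2$-connected. So it contains a cycle and at least two vertices that are not cut vertices.

Let $t$ be the number of end-blocks. For fixed $\ell$, at most $n/\ell$ of them have more than $\ell$ vertices. By (P2), only $n^{o(1)}$ have at most $\ell$ vertices. Hence $t=o(n)$ w.h.p. Condition on $X^1$ and put $m=\lceil\sqrt{tn}\rceil$. Then $m\geq\sqrt n$, $m=o(n)$ and $t=o(m)$.

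Using $X^2$, grow a path on $3m$ vertices by always taking the lightest edge to an unvisited vertex. Each step examines only fresh weights, so the expected weight of the path is at most $3m/(n-3m)=o(1)$. Let $Q$ be its middle third. Add the $X^3$-lightest edge between its first and last thirds, at expected cost at most $m^{-2}$. This creates a cycle $C_0$ containing $Q$.

Divide $Q$ into nearly equal parts $Q'$ and $Q''$. In each end-block choose two vertices $x,y$. Add the $X^3$-lightest edge from $x$ to $Q'\setminus\{x,y\}$, and the $X^3$-lightest edge from $y$ to $Q''\setminus\{x,y\}$. These two edges are vertex disjoint. The total expected cost over all end-blocks is $O(t/m)=o(1)$. Markov's inequality now bounds the total charge.

Finally, delete any vertex $w$. The graph $C_0-w$ is connected. For each end-block $F$, the graph $F-w$ is connected and is joined to $C_0-w$ by one of its two new edges. Every component of $H-w$ contains $F-w$ for some end-block $F$. So the augmented graph is $2$-connected. \qed

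\section{Proof of Theorem \ref{th3}: Digraphs.}
A strongly $k$-connected digraph is strongly $k$-arc-connected, and a strongly $k$-arc-connected digraph is a $k$-cover. So Lemma \ref{weight} gives the lower bound. For the upper bound we use \eqref{couple} again, with $H$ the minimum $k$-cover for $X^1$. It suffices to make $H$ strongly $k$-connected at a charge of $o(1)$.

\medskip\noindent\textbf{The case $k=1$.}
Every source or sink strong component of $H$ contains a directed cycle. By (P2), the number $t$ of these components is $o(n)$ w.h.p. Construct a directed path as in Section \ref{patch}, and close it with an arc from its last third to its first third. This gives a directed cycle through $Q$. Choose a vertex in each sink component and add its $X^3$-lightest arc to $Q$. Choose a vertex in each source component and add its $X^3$-lightest arc from $Q$. The result is strongly connected, and the expected charge is $o(1)$.

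\medskip\noindent\textbf{The case $k\ge2$.}
Fix $\delta>0$ and assume the conclusion of Lemma \ref{small}. Add every arc with $X^2_e\le n^{-3/2}$, at an expected charge of at most $1/n$.

Let $|S|\le k-1$, and let $A$ and $B$ be a sink component and a source component of $H-S$. Both have more than $\e n/2$ vertices. So the probability that no new arc goes from $A$ to $B$ is $e^{-\Omega(\sqrt n)}$. There are $O(n^{k-1})$ triples $(S,A,B)$, and so w.h.p.\ each of them receives an arc. The augmented digraph is then strongly connected after the deletion of any such $S$. As $\delta$ is arbitrary, this proves the theorem. \qed

\section{Proof of Lemmas \ref{weight} and \ref{near}.}\label{local}
\subsection{Local certificates.}
Write $\min^{(k)}$ for the $k$th smallest element of a family. For adjacent vertices $v,u$ of $\cK$ define
\begin{equation}\label{rec}
Y^0(v\to u)=0,\qquad Y^{r+1}(v\to u)=\Big(\min\nolimits^{(k)}_{w\ne u}\{\xi_{vw}-Y^r(w\to v)\}\Big)^+ ,
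\end{equation}
and put $\sigma^r(uv)=Y^r(u\to v)+Y^r(v\to u)$.

We have $0\le Y^r(v\to u)\le R_v$. If $vw\notin G^*$ then $\xi_{vw}-Y^r(w\to v)>R_v$, so such $w$ can be omitted from \eqref{rec}. Hence $Y^r(v\to u)$ is determined by the weighted ball of radius $r$ about $v$ in $G^*$.

The next lemma is an alternating path argument of the kind used to analyse belief propagation for $b$-matchings, see Bayati, Borgs, Chayes and Zecchina \cite{BBCZ}.

\begin{lemma}\label{cert}
Let $e$ be an edge that is not within distance $r$ in $G^*$ of a cycle of length at most $2r+1$. If $r$ is odd and $e\in H$, then $\xi_e\le\sigma^r(e)$. If $r$ is even and $e\notin H$, then $\xi_e\ge\sigma^r(e)$.
\end{lemma}
\begin{proof}
We define recursively a walk that starts at $v$ and continues the edge $uv$. Its edges are alternately added to and deleted from $H$.

At an \emph{odd level} $r$, the edge $uv\in H$ has been deleted, and the walk will have net cost at most $Y^r(v\to u)$. If $d_H(v)>k$ we stop. Otherwise $v$ has just $k-1$ other edges in $H$. By \eqref{rec} there is then an edge $vw\notin H$ with
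$$\xi_{vw}-Y^{r-1}(w\to v)\le Y^r(v\to u).$$
This edge lies in $G^*$. We add it and continue from $w$ at level $r-1$.

At an \emph{even level} $r$, the edge $uv\notin H$ has been added, and the walk will have net saving at least $Y^r(v\to u)$. If $Y^r(v\to u)=0$ we stop. Otherwise, since $v$ has at least $k$ edges in $H$, one of them satisfies
$$\xi_{vw}-Y^{r-1}(w\to v)\ge Y^r(v\to u).$$
We delete it and continue from $w$ at level $r-1$. The bounds on cost and saving follow by induction on $r$.

Suppose that the conclusion of the lemma fails for $e$. Then $e\in G^*$. Join $e$ to the two walks from its ends. This gives a non-backtracking walk of length at most $2r+1$ in $G^*$, and by hypothesis it is a path. Switching along it preserves the degrees of its inner vertices. An end of the path loses an edge only if its degree exceeds $k$. So we obtain a $k$-cover lighter than $H$, a contradiction.
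\end{proof}

By (P1) and (P2), for fixed $r$ the hypothesis of Lemma \ref{cert} w.h.p.\ excludes only $n^{o(1)}$ edges of $G^*$.

\subsection{Passing to the infinite tree.}
The Poisson weighted infinite tree (PWIT) of \cite{A92,AS} is the rooted tree in which the weights from each vertex to its children form independent rate one Poisson processes on $(0,\infty)$. Define $R_v$, $G_\Lambda$, $G^*$ and $Y^r$ on it by the same formulas as above. The graph $G^*$ is then almost surely locally finite.

\begin{lemma}\label{conv}
Let $f(v)$ be a bounded measurable function of the weighted ball of a fixed radius $r$ about $v$ in $G^*$. Then $N^{-1}\sum_vf(v)$ converges in probability to the expectation of $f$ at the root of the PWIT.
\end{lemma}
\begin{proof}
Fix $\Lambda\geq1$. The graph $G_\Lambda$ is a binomial random subgraph of $\cK$, with edge probability $\Lambda/n$ and independent uniform $[0,\Lambda]$ weights. Consider its balls of radius $r+1$ about two independent random vertices. By the usual branching process coupling, these converge in total variation to two independent copies of the corresponding ball in the PWIT. So Chebyshev's inequality proves the lemma for bounded functions of such balls.

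Call $v$ \emph{bad} if $R_v>\Lambda$ or $v$ meets an edge of $G^*\setminus G_\Lambda$. By \eqref{tail} and the tail bound for $R_v$, this has probability at most $Ce^{-c\Lambda}$. Let $B(v)$ be the ball of radius $r+1$ about $v$ in $G_\Lambda$. If $B(v)$ has no bad vertex, then $f(v)$ is correctly computed by applying the definition of $G^*$ within $B(v)$. By symmetry and the Cauchy--Schwarz inequality,
$$\Pr(B(v)\text{ has a bad vertex})\le\E\big[|B(v)|\,\mathbf 1_{v\text{ bad}}\big]=O\big(\Lambda^{r+1}e^{-c\Lambda/2}\big),$$
uniformly in $n$. The same bound holds in the PWIT, which is unimodular. Now let $\Lambda\to\infty$.
\end{proof}

In the PWIT, let $Y^r$ be the value sent by a vertex to its parent, and put $a_r=\E Y^r$. Consider the points $\xi_{vw}-Y^r(w\to v)$, as $w$ ranges over the children of $v$. They form a Poisson process. For $x\ge0$, its mean number of points in $(-\infty,x]$ is $\E(x+Y^r)=x+a_r$. Therefore
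$$Y^{r+1}\overset{d}{=}(\Gamma_k-a_r)^+,\qquad a_{r+1}=g(a_r),\qquad\text{where }g(x)=\E(\Gamma_k-x)^+$$
and $\Gamma_k$ is a sum of $k$ independent exponentials of mean one.

We have $g'(x)=-\Pr(\Gamma_k>x)$. So $g$ has a unique fixed point $a>0$, and $g$ is a contraction of $[g(k),k]$, which contains $a_1=k$. Thus $a_r\to a$.

The recursion \eqref{rec} reverses order. Hence its even iterates increase, its odd iterates decrease, and the even ones lie below the odd ones. For values sent to a parent the two limits have the same mean, so they are almost surely equal. Their common value $Y$ satisfies the fixed point form of \eqref{rec}, and $Y\overset d=(\Gamma_k-a)^+$.

View $\Gamma_k$ as the $k$th point of a rate one Poisson process, and condition on the number $j$ of points in $[0,a]$. This gives
\begin{equation}\label{moments}
a=\E Y=\sum_{j<k}(k-j)\frac{a^je^{-a}}{j!},\qquad \E Y^2=\sum_{j<k}(k-j)(k-j+1)\frac{a^je^{-a}}{j!}.
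\end{equation}
In particular $a$ is the constant in \eqref{gamma}.

\subsection{Proof of Lemma \ref{weight}.}
Fix $\Lambda$ and put $W_r=\sum_{e\in G_\Lambda}\xi_e\mathbf 1\{\xi_e<\sigma^r(e)\}$. Let $W_r'$ be the same sum with $\le$ in place of $<$. By Lemma \ref{cert}, w.h.p.
$$W_{2r}-o(n)\le\sum_{e\in H\cap G_\Lambda}\xi_e\le W'_{2r+1}+o(n).$$
Divide each term of $W_r$ equally between the two ends of its edge. The amount received by a vertex is at most $\Lambda$ times its degree in $G_\Lambda$, and so is uniformly integrable. Thus Lemma \ref{conv} applies after truncation.

In the PWIT, given that the root has an edge of weight $x$, the two values sent along that edge are independent copies $Y^r,\tilde Y^r$. So both $W_r/N$ and $W_r'/N$ converge in probability to
$$\frac12\int_0^\Lambda x\Pr(Y^r+\tilde Y^r>x)\,dx .$$
Let $r\to\infty$ and then $\Lambda\to\infty$, using \eqref{tail} for the edges outside $G_\Lambda$. By \eqref{moments},
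$$\frac1N\sum_{e\in H}\xi_e\longrightarrow\frac14\E(Y+\tilde Y)^2=\frac{\E Y^2+a^2}{2}=\gamma_k$$
in probability. Since $X_e=\xi_e/n$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{near}.}
Let $H_r=\{e:\xi_e<\sigma^{2r}(e)\}$. These graphs increase with $r$. In the PWIT let $H_\infty$ be their union. We will show that almost surely
\begin{equation}\label{reach}
\text{the component of the root in $H_\infty$ has a vertex of degree at least $k+2$.}
\end{equation}
This is enough. For large $r$ it implies that, with probability at least $1-\delta/2$, the root is joined by a path of length at most $r$ in $H_r$ to a vertex of degree at least $k+2$ in $H_r$. This event depends on a ball of bounded radius in $G^*$, so Lemma \ref{conv} transfers it to $K_n$. There, by Lemma \ref{cert}, w.h.p.\ all but $n^{o(1)}$ edges of $H_r$ lie in $H$. By (P1) the exceptional edges affect only $n^{o(1)}$ vertices.

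For a vertex $v$ of the PWIT, let $\Pi_v$ be the process of points $D_w=\xi_{vw}-Y(w\to v)$, over the children $w$ of $v$. The edge $vw$ lies in $H_\infty$ exactly when $D_w<\lim_rY^{2r}(v\to w)$. This holds in the following two cases.
\begin{itemize}
\item[(i)] $D_w<0$.
\item[(ii)] $D_w$ is the smallest point of $\Pi_v$. Indeed, $k\ge2$ and only one term in \eqref{rec} comes from the parent of $v$. So the limit is at least the second smallest point of $\Pi_v$.
\end{itemize}
Let $v_0$ be the root, and let $v_{i+1}$ be the child of $v_i$ that gives the smallest point $x_i$ of $\Pi_{v_i}$. By (ii), this path lies in $H_\infty$.

Each $\Pi_v$ is a Poisson process with mean $a+x$ on $(-\infty,x]$, for $x\ge0$. By the marking theorem, given $\Pi_v$, the subtree at a child $w$ is a PWIT conditioned on $Y(w\to v)>-D_w$. This conditioning depends on the subtree only through $\Pi_w$. By induction, given $\Pi_{v_0},\dots,\Pi_{v_i}$, the law of $\Pi_{v_{i+1}}$ is therefore as follows. If $x_i>0$, it is unconditioned. If $x_i<0$, it is conditioned to have fewer than $k$ points in $(-\infty,|x_i|]$.

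In the first case $x_{i+1}>0$ with probability $e^{-a}$. In the second case the probability is
$$e^{-a}\,\frac{\Pr(\Po(|x_i|)<k)}{\Pr(\Po(a+|x_i|)<k)}\ge e^{-a},$$
where $\Po(\lambda)$ denotes a Poisson variable of mean $\lambda$. When $x_{i+1}>0$, the process $\Pi_{v_{i+2}}$ is unconditioned. It then has at least $k+2$ negative points with probability $\Pr(\Po(a)\ge k+2)>0$.

So, whatever the past, the next two steps reach a vertex with at least $k+2$ negative points with probability bounded away from zero. Almost surely this eventually happens, and (i) gives \eqref{reach}. \qed

\section{Final Remarks}
Several questions remain. For $k=2$ we have shown only that $\vc_2-\cov_2\to0$ in probability. Is this difference of order $1/n$, and can the optimum be found exactly in polynomial time w.h.p.? For digraphs we have determined the limit, but not an analogue of Theorem \ref{th2}. Is the minimum directed $k$-cover w.h.p.\ strongly $k$-connected when $k\ge2$? Finally, our proof of Theorem \ref{th2} needs many vertices of degree at least $k+2$. It therefore says nothing about the connectivity of the minimum weight $k$-factor, or about $k$ growing with $n$.

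\end{document}
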